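\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Exact Decay Exponents of the Annihilation Process in a Compressible Rapid-Change Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate at which reacting particles disappear in a compressible random flow is set by the competition between mixing and clustering. For the reaction $A+A\to\varnothing$ in the rapid-change (Kraichnan) ensemble, the decay exponent $\beta$ of the mean density has been known in the one-loop approximation. We study it without perturbation theory, for a particle model with a short-range reaction rule. Let $\xi$ be the roughness exponent of the velocity, $\alpha$ the compressibility and $\nu$ the known pair-clustering exponent. We prove that $\beta=\min\{d,\,2-\xi+\nu\}/(2-\xi)$ in the whole diffusion-limited regime and in an explicit part of the reaction-limited one. In two dimensions this covers all $\xi\le1$ and all $\alpha>0$. The result corrects the published one-loop anomaly by a factor of two and reveals a transition at $\alpha=1$ in the plane. We also prove that the formula, which is the all-order prediction of the renormalization group, fails for $\xi$ close to $2$. There the density decays more slowly because of intermittency.
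\end{abstract}

\section{Introduction}

Reactions between particles carried by a fluid depend on how often the flow brings the particles together. The standard test case is the annihilation process $A+A\to\varnothing$, whose mean density decays as $n(t)\sim t^{-\beta}$. Without advection $\beta=\min\{1,d/2\}$, with a logarithmic correction at $d=2$ \cite{BG,Lee}. The renormalization group (RG) has been applied to incompressible stirring up to two loops \cite{HHL2}. Deem and Park \cite{DP} found that weak static potential disorder added to turbulent mixing accelerates the reaction. For a finite number of particles in a smooth compressible flow, Krstulovic, Cencini and Bec \cite{KCB} obtained an exponential decay.

The closest earlier work is that of Hnatich, Honkonen and Lu\v{c}ivjansk\'y \cite{HHL}, who treated a self-similar compressible Gaussian flow in the one-loop approximation. In its rapid-change limit they found two regimes dominated by advection: the reaction-limited fixed point FP~3 and the diffusion-limited fixed point FP~4. Their expansion parameters are related to ours by $\xi=2\epsilon-\eta$ and $d=2+2\Delta$. We know of no higher-order or rigorous result for these regimes.

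The passive problem is better understood. Adzhemyan and Antonov \cite{AA} and Gaw\c{e}dzki and Vergassola \cite{GV} solved it at the level of two particles. The pair correlator of a passive density behaves as $r^{-\nu}$, and distances grow as $t^{1/z}$, where
\begin{equation}\label{exps}
 z=2-\xi,\qquad \nu=\frac{\alpha\xi(d+\xi)}{d-1+\alpha+\alpha\xi}.
\end{equation}
At FP~3 the RG gives $\beta=1+\gamma_\lambda^*/z$, where $-\gamma_\lambda^*$ is the anomalous dimension of the squared density. At FP~4 it gives $\beta=d/z$. Inserting the exact value $\gamma_\lambda^*=\nu$ leads to the all-order prediction
\begin{equation}\label{beta0}
 \beta_0=\frac{\min\{d,\,z+\nu\}}{z}.
\end{equation}
This argument assumes that the clustered density is adequately described by its second moment, although it is multifractal \cite{AA,BGH}.

In this work we prove \eqref{beta0} in an explicit domain that contains a neighbourhood of the expansion point $\xi=0$, and we disprove it near $\xi=2$. The proofs use no RG input. The model is defined in Sec.~\ref{s:model}, and the motion of two and three particles is analysed in Sec.~\ref{s:few}. The long-time regimes are established in Sec.~\ref{s:reg} and compared with \cite{HHL} in Sec.~\ref{s:con}.

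\section{Particle model}\label{s:model}

Let $d\ge2$ be an integer, $0<\xi<2$ and $0<\alpha<\infty$. The velocity is a centred Gaussian field with the correlator
\begin{equation}\label{corr}
 \langle v_a(t,{\bf x})v_b(t',{\bf 0})\rangle
 =g\,\delta(t-t')\int_{k>m}\dd{\bf k}\,\frac{e^{-k^2}}{k^{d+\xi}}
 \,[P_{ab}+\alpha Q_{ab}]\,e^{i{\bf k}\cdot{\bf x}},
\end{equation}
where $Q_{ab}=k_ak_b/k^2$ and $P_{ab}=\delta_{ab}-Q_{ab}$. Lengths are measured in units of the ultraviolet (UV) cutoff, and $m$ is the infrared (IR) cutoff. Initially the particles form a Poisson process of density $n_0$. They are carried by ${\bf v}$ and diffuse independently with diffusivity $D_0\ge0$.

The point-like reaction vertex of the field theory also needs a UV regularization. We use a rule borrowed from spatial population genetics \cite{BEV}. Reaction events form a Poisson process of intensity $\lambda_0>0$ in space and time. At an event at ${\bf y}$, all particles within unit distance of ${\bf y}$ are moved to ${\bf y}$ and annihilate in pairs. Two particles thus react at a bounded rate that vanishes beyond distance $2$. A lone particle makes a short isotropic jump, which adds to its diffusivity. We define $n(t)$ as the limit of the mean density as $m\to0$ at fixed $t$.

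It is convenient to pass to the coalescing system, in which the captured particles merge into one cluster. Give it the initial density $2n_0$, and mark each initial particle $0$ or $1$ by a fair coin. The clusters with an odd sum of marks form exactly the annihilating system \cite{Gr}. Each cluster is odd with probability $1/2$, so the density of clusters is $n_c(t)=2n(t)$.

The coalescing system is consistent: the paths and mergers of any $k$ initial particles have the same law whether or not the others are present. Let $N_t$ be the number of initial particles in the cluster of a particle added at the origin. Sharing the unit weight of each cluster among its members gives
\begin{equation}\label{palm}
 n(t)=n_0\,\E[1/N_t].
\end{equation}

Only relative motion enters \eqref{palm}. Its coefficients are smooth, converge locally uniformly as $m\to0$, and are bounded by $C(1+r^\xi)$ uniformly in $m$. The event rates are continuous in the positions. Hence $k$-particle merging probabilities over a bounded time are continuous in $m\ge0$ and in the initial positions. The contribution of distant particles to $N_t$ is small uniformly in $m$, by the argument for Lemma~\ref{l:pair}(b) below. The limit $n(t)$ therefore exists and is given by \eqref{palm} with $m=0$. We set $m=0$ unless stated otherwise.

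Put
\begin{equation}\label{theta}
 \theta=d-z-\nu,\qquad \theta_+=\max\{\theta,0\},\qquad h(r)=(1+r)^{-\theta_+},
\end{equation}
so that $\beta_0=(d-\theta_+)/z$. With a suitable unit of time, the structure tensor without cutoffs is \cite{AA,GV}
\[
 S_{ab}({\bf r})=g\int\dd{\bf k}\,\frac{1-\cos{\bf k}\cdot{\bf r}}{k^{d+\xi}}[P_{ab}+\alpha Q_{ab}]
 =r^\xi\Bigl[\hat r_a\hat r_b+\frac{\theta+1}{d-1}(\delta_{ab}-\hat r_a\hat r_b)\Bigr].
\]
The ratio of its components follows from the average $\langle|\hat k_1|^{\xi+2}\rangle/\langle|\hat k_1|^{\xi}\rangle=(1+\xi)/(d+\xi)$ over the unit sphere. The corresponding generator of relative motion is
\[
 L_0=-\sum_{i<j}S_{ab}({\bf X}_i-{\bf X}_j)\,\partial_{ia}\partial_{jb}.
\]
For any interparticle distance $r$, direct differentiation gives
\begin{equation}\label{power}
 L_0r^p=p(p+\theta)r^{p-z},\quad
 \partial_aS_{ab}=\nu r^{-z}r_b,\quad
 \partial_a\partial_bS_{ab}=\nu(\nu+\theta)r^{-z}.
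\end{equation}

Let $L$ be the true generator. The UV cutoff changes $S_{ab}$ by a bounded amount. When all distances exceed $2$, the particles jump separately, with zero mean. In that region
\begin{equation}\label{err}
 |(L-L_0)f|\le C\sup|\nabla^2f|,
\end{equation}
where $\nabla^2f$ is the Hessian and the supremum is over configurations reachable by one jump. Positive constants $c$ and $C$ may depend on the parameters of the model, but not on times or positions.

\section{UV cutoff and few-particle motion}\label{s:few}

For a pair with initial distance $r$, let $T$ be the merging time. Let $T_0\le T$ be the first time the distance is at most $R_0$, a sufficiently large constant. For $\theta\ne0$ fix $0<\mu<\min\{|\theta|,\xi,z/2\}$.

\begin{lemma}\label{l:pair}
{\rm(a)} $\Prob_r(T_0<\infty)\le Ch(r)$.

{\rm(b)} For $p>0$ and $r\ge\ell\ge1$, we have $\Prob_r(T_0\le\ell^z)\le C_p\,h(\ell)(\ell/r)^p$.

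{\rm(c)} If $\theta\ne0$, there is $K$ such that $\Prob_r(T\le KR^z)\ge ch(r)$ for $r\le R$ and $R\ge1$. If $\theta=0$ and $\delta>0$, then $\Prob_r(T\le R^{z+\delta})\ge c_\delta R^{-\delta}$ for $r\le R$ and large $R$.
\end{lemma}

\begin{proof}
(a) Only $\theta>0$ needs a proof. For $f=r^{-\theta}-r^{-\theta-\mu}$, formulas \eqref{power} and \eqref{err} give
\[
 Lf=-\mu(\theta+\mu)r^{-\theta-\mu-z}+O(r^{-\theta-2}).
\]
This is negative for $r\ge R_0$, since $\mu<\xi$. Now apply optional stopping.

(b) We may assume $\ell\ge R_0$. The function $f=(\ell^2+r^2)^{-p/2}$ satisfies $Lf\le C\ell^{-z}f$ for $r\ge\ell$. So the distance $\ell$ is reached by time $\ell^z$ with probability at most $C(\ell/r)^p$. Apply (a) at that moment.

(c) From a distance at most $R_0$, a bounded chain of reaction events merges the pair in unit time with probability at least $c$. It is thus enough to treat $T_0$, with $R_0<r\le R$. For $\theta\neq0$ take
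\[
 f=r^{-\theta_+}\bigl[1+r^{-\mu}-(r/2R)^\mu\bigr].
\]
Then $f\ge ch(r)$ for $r\le R$, and $f\le0$ for $r\ge\Lambda R$, where $(\Lambda/2)^\mu=2$. By \eqref{power}, the first term contributes zero to $L_0f$ and the other two contribute positively. The second absorbs the error \eqref{err}. The third gives $Lf\ge c_1R^{-z}f$ on $R_0<r<\Lambda R$. Optional stopping yields $\E_r\exp(-c_1T_0/R^z)\ge ch(r)$. Hence
\[
 \Prob_r(T_0\le KR^z)\ge ch(r)-e^{-c_1K}\Prob_r(T_0<\infty),
\]
and (a) finishes the proof for large $K$. For $\theta=0$ use $f=r^{-\delta}-(2R)^{-\delta}$ on $R_0<r<2R$ in the same way.
\end{proof}

We turn to three particles, with $\theta>0$. Denote their distances by $r_e$, $e\in\{12,13,23\}$, and put $\rho^2=\sum_er_e^2$. Let $\Omega\subset\mathbb R^{2d}$ be the cone of relative configurations of distinct points. We use the following condition.

\medskip\noindent{\bf(H)} {\it There is a smooth function $\Phi>0$ on $\Omega$, homogeneous of degree $-2\theta$, such that $L_0\Phi<0$.}\medskip

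No control of $\Phi$ near coinciding points is required. The quadratic form of $L_0$ is
\begin{equation}\label{form}
 {\cal E}(f)=\tfrac12L_0f^2-fL_0f
 =\frac g2\int\frac{\dd{\bf k}}{k^{d+\xi}}
 \Bigl|(P+\alpha Q)^{1/2}\sum_i\nabla_if\,e^{i{\bf k}\cdot{\bf X}_i}\Bigr|^2 .
\end{equation}
Distinct plane waves are linearly independent, so $L_0$ is elliptic on $\Omega$.

\begin{lemma}\label{l:three}
If $\theta>0$ and {\rm(H)} holds, three particles ever merge into one cluster with probability at most $Ch(r_{\min})h(r_{\max})$.
\end{lemma}

\begin{proof}
For bounded $r_{\min}$ this follows from Lemma~\ref{l:pair}(a). For large $r_{\min}$ we construct a function $F\asymp r_{\min}^{-\theta}\rho^{-\theta}$ that is superharmonic for $L$. Put $s=r_{\min}/\rho$.

Use \eqref{power}, \eqref{err} and the Cauchy--Schwarz inequality for ${\cal E}$. They give
\begin{equation}\label{prod}
 L(r_e^p\rho^u)=r_e^{p-z}\rho^u\bigl[p(p+\theta)+O((r_e/\rho)^{z/2})+O(r_e^{-\xi})\bigr].
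\end{equation}
Define
\[
 G_0=\rho^{-\theta}\sum_er_e^{-\theta},\quad
 G_1=\rho^{-\theta-\mu}\sum_er_e^{\mu-\theta},\quad
 G_2=\rho^{-\theta}\sum_er_e^{-\theta-\mu},
\]
and $G=G_0+G_1-G_2$. For large $r_{\min}$ we have $G\asymp r_{\min}^{-\theta}\rho^{-\theta}$ and $G_1\le Cs^\mu G$. The two longer sides are comparable to $\rho$. In units of $r_{\min}^{-\theta-z}\rho^{-\theta}$, formula \eqref{prod} therefore gives, as $s\to0$ and $r_{\min}\to\infty$,
\begin{gather*}
 LG_0=O(s^{z/2}+r_{\min}^{-\xi}),\qquad
 LG_1=-s^\mu[\mu(\theta-\mu)+o(1)],\\
 LG_2=r_{\min}^{-\mu}[\mu(\theta+\mu)+o(1)].
\end{gather*}
Since $\mu<\min\{z/2,\xi\}$, there is a small $\delta$ such that $LG\le0$ and $LG_1\le0$ for $s\le\delta$ and large $r_{\min}$.

On $s\ge\delta$, compactness gives $L_0\Phi\le-c\rho^{-2\theta-z}$, while $|LG|\le C\rho^{-2\theta-z}$. Choose $A_1$ so large that $F_1=G+A_1\Phi$ satisfies $LF_1\le0$ there for large $\rho$. Next choose $A_2$ so large that $F_2=G/2+A_2G_1\ge F_1$ on $\delta/2\le s\le2\delta$. Then choose $\delta'<\delta/4$ so small that $F_2\le G\le F_1$ on $s\le2\delta'$. Finally, take $R_0$ so large that $L\Phi<0$ for $s\ge\delta'$ and $r_{\min}\ge R_0$.

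Set $F=F_1$ for $s>\delta$ and $F=\min\{F_1,F_2\}$ for $s\le\delta$. Then $F=F_1$ for $s\ge\delta/2$ and $F=F_2$ for $s\le2\delta'$. In between, $F$ is the minimum of two superharmonic functions. For large $R_0$ one jump changes $s$ by a factor close to one, so $F$ is superharmonic on all of $r_{\min}>R_0$.

Let $\tau$ be the first time at which $r_{\min}\le R_0$. Optional stopping gives $\E[\rho_\tau^{-\theta};\tau<\infty]\le CF$, with $F$ evaluated at the initial configuration. For all three particles to merge, the most distant pair at time $\tau$ must merge later. By Lemma~\ref{l:pair}(a), this has conditional probability at most $C\rho_\tau^{-\theta}$.
\end{proof}

To verify (H) we must bound the correlations between the three sides. Put
\[
 q=\max\{2,\;1+2^{\xi-1}\}<3 .
\]

\begin{lemma}\label{l:form}
If $f$ depends only on the three distances, then
\[
 {\cal E}(f)\le q\sum_er_e^\xi\,(\partial f/\partial r_e)^2 .
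\]
\end{lemma}

\begin{proof}
In \eqref{form}, fix the direction $\hat{\bf k}$ and an eigenvector ${\bf e}$ of $P+\alpha Q$. Put $x_i=\hat{\bf k}\cdot{\bf X}_i$ and $c_{ij}=({\bf e}\cdot\hat{\bf r}_{ij})\,\partial f/\partial r_{ij}$. The integral over $k$ is a constant times ${\rm Var}\sum_{i<j}c_{ij}Y_{ij}$. Here $Y_{ij}$ are the increments of a fractional Brownian motion between $x_i$ and $x_j$, with ${\rm Var}\,Y_{ij}=|x_i-x_j|^\xi$. It suffices to prove
\begin{equation}\label{fbm}
 {\rm Var}\sum c_{ij}Y_{ij}\le q\sum c_{ij}^2\,{\rm Var}\,Y_{ij}.
\end{equation}
Indeed, summing over ${\bf e}$ and integrating over $\hat{\bf k}$ then gives the claim, because ${\cal E}(r_e)=r_e^\xi$.

For $\xi\le1$ the triangle inequality allows us to write $|x_i-x_j|^\xi=\omega_i+\omega_j$ with $\omega_i\ge0$. The left side of \eqref{fbm} then equals $\sum_i\omega_i(\pm c_{ij}\pm c_{il})^2$, where $\{i,j,l\}=\{1,2,3\}$. This is at most $2\sum c_{ij}^2(\omega_i+\omega_j)$.

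For $\xi>1$, the correlation matrix of the three increments has trace $3$ and rank at most $2$. Let $\varrho\ge0$ be the correlation of the two adjacent increments. By interlacing, the second eigenvalue is at least $1-\varrho$, so the largest is at most $2+\varrho$. Rescale the two lengths to $e^{\pm y}$, with $y\ge0$. Then $2\varrho=(2\cosh y)^\xi-2\cosh\xi y$. This does not increase with $y$, because
\[
 (2\cosh y)^{\xi-1}\sinh y\le\sinh\xi y .
\]
The last inequality is an equality at $\xi=1$ and $\xi=2$, and $\ln\sinh\xi y$ is concave in $\xi$. Hence $\varrho\le2^{\xi-1}-1$, which is a known elementary bound \cite{Ja}.
\end{proof}

\begin{lemma}\label{l:H}
Let $\theta>0$. Then {\rm(H)} holds under either of the conditions
\begin{align}
 &(2q-3)\,\theta<(3-q)\,z, \tag{I}\\
 &\nu\le 2z/5\quad\text{and}\quad(9q-8)\,\nu<2\theta. \tag{II}
\end{align}
\end{lemma}

\begin{proof}
(I) For $Y=\sum_er_e^z$ we have $L_0Y=3z(z+\theta)$ by \eqref{power}, and ${\cal E}(Y)\le qz^2Y$ by Lemma~\ref{l:form}. So $\Phi=Y^{-2\theta/z}$ satisfies
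\[
 L_0\Phi\le\frac{2\theta\,\Phi}{Y}\bigl[q(2\theta+z)-3(z+\theta)\bigr]<0 .
\]

(II) We first treat the adjoint operator. By \eqref{power} it is
\[
 L_0^*=L_0+\nu\sum_{i\ne j}r_{ij}^{-z}({\bf X}_i-{\bf X}_j)\cdot\nabla_i+\nu(\nu+\theta)\sum_er_e^{-z}.
\]
Take $\Psi=(r_{12}r_{13}r_{23})^{-x}$ with $x>0$, a trial function familiar from many-particle Hardy inequalities \cite{HLT}. Since $L_0\ln r_e=\theta r_e^{-z}$, Lemma~\ref{l:form} gives
\begin{equation}\label{adj}
 \frac{L_0^*\Psi}{\Psi}\le\bigl[qx^2-(\theta+2\nu)x+\nu(\nu+\theta)\bigr]\sum_er_e^{-z}-x\nu\,\Theta .
\end{equation}
If $a_i$ denotes the side opposite to the angle $\varphi_i$, the cross term is
\[
 \Theta=\frac1{a_1a_2a_3}\sum_i(a_j^\xi+a_l^\xi)\,a_i\cos\varphi_i .
\]
We claim that $\Theta\ge0$. This is clear if no angle is obtuse. If $\varphi_1$ is obtuse, then $a_1$ is the longest side, so the only negative term has the smallest weight $a_2^\xi+a_3^\xi$. The claim follows because $\sum_ia_i\cos\varphi_i$ equals twice the area divided by the circumradius. Collinear configurations follow by continuity.

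For $x=3\nu/2$ the bracket in \eqref{adj} equals $\nu[(9q-8)\nu-2\theta]/4<0$. Thus $L_0^*\Psi<0$.

Put $\sigma=2d-z-3x$. The inequality $\nu\le2z/5$ is equivalent to $\sigma\ge2\theta$. The formula $L_0(\rho^{-\sigma}\phi)=\rho^{-\sigma-z}{\cal P}\phi$ defines an elliptic operator ${\cal P}$ on $\Omega\cap\{\rho=1\}$. This manifold is noncompact, and it is connected because $d\ge2$. The measure $\rho^{-2d}\dd X$ is scale invariant, so integration by parts gives
\[
 L_0^*(\rho^{-3x}\psi)=\rho^{-3x-z}{\cal P}^*\psi .
\]
Hence the restriction $\psi$ of $\Psi$ solves $({\cal P}^*+V)\psi=0$ with a smooth $V>0$.

We now use a standard result of criticality theory \cite{Pi}. A second-order elliptic operator with smooth coefficients on a connected noncompact manifold has a positive solution if and only if its formal adjoint has one. So there is $\phi>0$ with ${\cal P}\phi=-V\phi<0$. By concavity, $\Phi=(\rho^{-\sigma}\phi)^{2\theta/\sigma}$ satisfies (H).
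\end{proof}

\section{IR regimes}\label{s:reg}

The first result holds for all values of the parameters.

\begin{theorem}[general bounds and diffusion-limited regime]\label{t:1}
For $t\ge1$ and $\theta\ne0$,
\begin{equation}\label{general}
 c\,t^{-\beta_0}\le n(t)\le C\,t^{-d/(z+\theta_+)} .
\end{equation}
In particular, $n(t)\asymp t^{-d/z}$ if $\theta<0$. If $\theta=0$, then $n(t)=t^{-d/z+o(1)}$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l:pair}(a) for $r\le t^{1/z}$ and Lemma~\ref{l:pair}(b) for larger $r$. For every $\theta$ this gives
\[
 \E N_t=1+2n_0\int\dd{\bf r}\,\Prob_r(T\le t)\le Ct^{(d-\theta_+)/z}.
\]
The lower bound follows from \eqref{palm} and Jensen's inequality.

For the upper bound we adapt the grouping argument of Bramson and Griffeath \cite{BG}. Suppose that any $k$ particles in a cube of side $R$ form on average at most $(1-p)k$ clusters after a time $\tau$. We claim that
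\begin{equation}\label{restart}
 n_c(t)>2kR^{-d}\quad\Longrightarrow\quad n_c(t+\tau)\le(1-p/2)\,n_c(t).
\end{equation}
Take $m>0$, so that the configuration at time $t$ is statistically homogeneous. Tile space by cubes, and split the particles in each cube into groups of $k$. The particles left over have density at most $kR^{-d}$. By consistency each group loses on average a fraction at least $p-o(1)$, where $o(1)$ refers to $m\to0$. Mergers between groups only reduce the count further. Letting $m\to0$ proves \eqref{restart}.

Suppose now that for all large dyadic $R$ we have $kR^{-d}\asymp R^{-u}$ and $\tau/p\le CR^w$, with $u,w>0$. By \eqref{restart}, the density passes from one threshold to the next in $O(1/p)$ steps, that is, in a time $O(R^w)$. Summing over scales gives
\begin{equation}\label{iterate}
 n_c(t)\le Ct^{-u/w}.
\end{equation}
Take $k=2$ and use Lemma~\ref{l:pair}(c). Then $u=d$ and $w=z+\theta_+$. For $\theta=0$ we get $w=z+2\delta$ with any $\delta>0$.
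\end{proof}

For $\theta>0$ the two bounds differ, because isolated pairs do not exploit clustering efficiently. Larger groups close the gap.

\begin{theorem}[reaction-limited regime]\label{t:2}
Let $\theta>0$ and let {\rm(I)} or {\rm(II)} hold, or more generally {\rm(H)}. Then, for $t\ge1$,
\[
 c\,t^{-1-\nu/z}\le n(t)\le C\,t^{-1-\nu/z}.
\]
\end{theorem}

\begin{proof}
We show that any $k=\lceil R^\theta\rceil$ particles in a cube of large side $R$ lose on average a fixed fraction in the time $\tau=K(\sqrt d\,R)^z$. Then \eqref{iterate} applies with $u=d-\theta=z+\nu$ and $w=z$, and the lower bound is in Theorem~\ref{t:1}.

The particles may be arbitrarily clumped. We therefore use the second-moment method with equilibrium weights, as in capacity estimates of hitting probabilities \cite{BPP}. Put $h_{ij}=h(r_{ij})$, with $h_{ii}=1$. Minimize $\frac12\sum_{i,j}h_{ij}w_iw_j-\sum_iw_i$ over $w_i\ge0$. A minimizer exists because all $h_{ij}$ are positive. It satisfies
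\begin{equation}\label{equil}
 \sum_jh_{ij}w_j\ge1\ \text{ for all }i,\quad\text{with equality if }w_i>0 .
\end{equation}
In particular $w_i\le1$.

Let $U_i=\sum_{j\ne i}h_{ij}w_j$. If $\sum_iw_i\le k/4$, then at least half of the indices have $w_i\le1/2$, and for them $U_i\ge1/2$ by \eqref{equil}. Otherwise $U_i\ge h(\sqrt d\,R)(k/4-1)\ge c$ for every $i$. In both cases $U_i\ge c$ for at least $k/2$ indices.

Define
\[
 Z_i=\sum_{j\ne i}w_j\,{\bf 1}\{i\text{ and }j\text{ have merged by time }\tau\}.
\]
Lemma~\ref{l:pair}(c) gives $\E Z_i\ge cU_i$. Lemma~\ref{l:three}, together with Lemma~\ref{l:pair}(a) for the terms $j=l$, gives
\[
 \E Z_i^2\le C\sum_{j,l\ne i}w_jw_l\,(h_{ij}h_{il}+h_{ij}h_{jl}+h_{il}h_{jl})\le C(U_i^2+2U_i),
\]
where the last step uses the equality in \eqref{equil}. Hence
\[
 \Prob(Z_i>0)\ge\frac{(\E Z_i)^2}{\E Z_i^2}\ge c
\]
for at least $k/2$ indices. The number of particles lost is at least half the number of those that have merged with another one. Its mean is therefore at least $ck$.
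\end{proof}

Some restriction in Theorem~\ref{t:2} is necessary. Put
\[
 \bar\beta=\limsup_{t\to\infty}\frac{-\ln n(t)}{\ln t},\qquad
 \nu_*=\lim_{\xi\to2}\nu=\frac{2\alpha(d+2)}{d-1+3\alpha}.
\]

\begin{theorem}[intermittent regime]\label{t:3}
Fix $d$ and $\alpha$ with $\nu_*<d$. This means $\alpha<1$ for $d=2$, $\alpha<6$ for $d=3$, and any $\alpha>0$ for $d\ge4$. Then
\[
 \limsup_{\xi\to2}\,z\bar\beta\le\frac{d+\nu_*}{2d}\,\nu_*<\nu_*=\lim_{\xi\to2}z\beta_0 .
\]
In particular, $\bar\beta<\beta_0$ for all $\xi$ sufficiently close to $2$.
\end{theorem}

\begin{proof}
The idea is to discard the rare histories in which the tagged particle meets an unusually strong compression, since these dominate $\E N_t$. Such truncations are familiar from the freezing transition of directed polymers \cite{DS}. Take $z$ so small that $\theta>0$.

\emph{Step 1: a Gaussian measure of expansion.} Let ${\bf X}_u$ be the path of the tagged particle. For an integer $j\ge1$ and $0\le u\le j$ put $W=1+z\theta(j-u)$ and $l=W^{1/z}$. With a constant $a>0$, define the It\^o integral
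\[
 M_j=a\int_0^j\bigl[{\cal F}_l\,{\rm div}\,{\bf v}\bigr](u,{\bf X}_u)\,\dd u ,
\]
where ${\cal F}_l$ multiplies the Fourier modes by $e^{-k^2(l^2-1)}$. The velocity is homogeneous and white in time, so the quadratic variation of this integral is deterministic. Hence $M_j$ is a centred Gaussian variable.

Let $\widetilde\Prob$ be the law reweighted by $\exp(M_j-\frac12{\rm Var}\,M_j)$. By Girsanov's theorem, under $\widetilde\Prob$ the separation ${\bf r}$ of a second particle from the tagged one acquires the drift
\[
 {\bf b}=a\,g\alpha\int\dd{\bf k}\,k^{-d-\xi}e^{-k^2l^2}\,{\bf k}\sin{\bf k}\cdot{\bf r}=a\,J(r,l)\,{\bf r}.
\]
Writing $k^{-d-\xi}$ as a superposition of Gaussians gives
\[
 J(r,l)=\frac{2^{-z}\nu}{\Gamma(z/2)}\int_0^\infty
 \frac{\zeta^{(d+\xi)/2-1}}{(\zeta+l^2)^{d/2+1}}\,e^{-r^2/4(\zeta+l^2)}\,\dd\zeta .
\]
The prefactor is fixed by $J(r,0)=\nu r^{-z}$, which is the second formula in \eqref{power}. Restricting the integral to $\zeta\ge\max\{r,l\}^2/z$, and evaluating it exactly at $r=0$, we obtain
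\begin{align*}
 J(r,l)&\ge\kappa_1\max\{r,l\}^{-z},&
 \kappa_1&=\frac{2^{-z}\nu\,z^{z/2}e^{-z/4}}{(1+z)^{d/2+1}\,\Gamma(1+z/2)},\\
 J(0,l)&=\kappa_2\,l^{-z},&
 \kappa_2&=\frac{2^{-z}\nu\,\Gamma((d+\xi)/2)}{\Gamma(d/2+1)} .
\end{align*}
Both $\kappa_1$ and $\kappa_2$ tend to $\nu_*$ as $z\to0$. Choose $a=\gamma/\kappa_1$ with $\gamma=\nu\theta/d$. The quadratic variation of $M_j$ grows at the rate
\[
 a^2g\alpha\int\dd{\bf k}\,k^{2-d-\xi}e^{-k^2(2l^2-1)}\le a^2d\,J(0,l)=a^2d\,\kappa_2/W .
\]
Therefore
\begin{equation}\label{var}
 {\rm Var}\,M_j\le\chi\ln(1+z\theta j),\qquad \chi=\frac{\gamma^2d\,\kappa_2}{\kappa_1^2\,z\theta}.
\end{equation}

\emph{Step 2: the pair under $\widetilde\Prob$.} Put $H=2\theta+\gamma$, $B=(\theta+\gamma)/z-1$ and
\[
 f=W^{-B}(1+r^z/W)^{-H/z},\qquad y=\frac{r^z}{W+r^z}.
\]
On functions of $U=r^z$ we have $L_0=z^2U\partial_U^2+z(z+\theta)\partial_U$. Together with the lower bound on $J$, this gives
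\begin{align*}
 -\frac Wf(\partial_u+L_0+{\bf b}\cdot\nabla)f
 \ge{}&-Bz\theta+Hz(1-y)^2\\
 &+H\bigl[\theta-Hy(1-y)+\gamma\min\{y,1-y\}\bigr].
\end{align*}
The square bracket is symmetric under $y\to1-y$. For $y\le1/2$ it equals $\theta-2\theta y+Hy^2\ge\theta(\theta+\gamma)/H$. The right side is thus at least $\theta(\theta+\gamma-Bz)=z\theta>0$.

The error \eqref{err} is $O(fr^{-\xi}/W)$. So $f$ is a supermartingale up to the time $T_0$, once $R_0$ is large. Initially $f\le Cj^{-B}$, and on the event $j-1<T_0\le j$ we have $f\ge c$ at time $T_0$. Hence, uniformly in $r$,
\begin{equation}\label{window}
 \widetilde\Prob_r(j-1<T_0\le j)\le Cj^{-B}.
\end{equation}

\emph{Step 3: truncation.} For integer $t$ put $V=\chi\ln(1+z\theta t)$ and $x=\sqrt{2V\ln2t}$. Let ${\cal G}$ be the event that $M_j\ge-x$ for all $j\le t$. The Gaussian tail bound and \eqref{var} give $\Prob({\cal G})\ge1/2$. Since ${\bf 1}_{\cal G}\le e^{x+M_j}$, formula \eqref{window} implies
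\[
 \Prob_r({\cal G},\ j-1<T_0\le j)\le Ce^{x+V/2}j^{-B}.
\]
We use this bound for $r\le j^{(1+\delta)/z}$, with any $\delta>0$. By Lemma~\ref{l:pair}(b) with large $p$, the remaining distances contribute a bounded amount after summation over $j$.

The event ${\cal G}$ depends only on the flow and on the tagged path, and every member of the tagged cluster has $T_0\le t$. Averaging over the Poisson initial positions gives
\[
 \E[N_t;{\cal G}]\le C+Ce^{x+V/2}\sum_{j\le t}j^{(1+\delta)d/z-B}
 \le Ce^{x+V/2}\,t^{(\nu-\gamma+\delta d)/z+3}.
\]
Here we used $d-\theta=z+\nu$ and $\gamma<\nu$. By \eqref{palm} and the Cauchy--Schwarz inequality,
\[
 n(t)\ge n_0\,\Prob({\cal G})^2/\E[N_t;{\cal G}] .
\]
Letting $t\to\infty$ and then $\delta\to0$, we find
\[
 z\bar\beta\le\nu-\gamma+3z+\tfrac12z\chi+z\sqrt{2\chi}.
\]
As $z\to0$, both $\gamma$ and $z\chi$ tend to $\nu_*(d-\nu_*)/d$, and $z\sqrt{2\chi}\to0$. This proves the theorem.
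\end{proof}

\section{Conclusions}\label{s:con}

In the plane with $\xi\le1$ we have $q=2$ and $\theta=\xi-\nu<z$. Condition (I) therefore holds whenever $\theta>0$, and the exponent is determined for every compressibility:
\begin{equation}\label{plane}
 \beta=\begin{cases}
 1+\dfrac{\alpha\xi(2+\xi)}{(2-\xi)(1+\alpha+\alpha\xi)}, & 0<\alpha<1,\\[3mm]
 \dfrac{2}{2-\xi}, & \alpha\ge1 .
 \end{cases}
\end{equation}
In $d=3$, condition (I) likewise gives $\beta=\beta_0$ for all $\alpha>0$ when $\xi\le1/2$. In any $d\ge3$, condition (II) does so for all sufficiently small $\xi$.

These results confirm the exponent $d/z$ of FP~4 in \cite{HHL} and show that it is exact. They do not confirm the value given there for FP~3, which is $\beta-1=\alpha\xi/[2(1+\alpha)]+O(\xi^2)$. Formula \eqref{plane} gives twice this amount, in agreement with the dimension of the squared density found in \cite{AA}. The boundary between the regimes changes as well. It is exactly $\theta=0$, or
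\[
 \alpha_c=\frac{(d-1)(d-2+\xi)}{2+\xi-d}\qquad(d<2+\xi).
\]
In the plane the flow is thus diffusion-limited for $\alpha>1$, whereas the stability conditions of \cite{HHL} select FP~3 for every $\alpha$.

Theorem~\ref{t:1} also shows that any nonzero compressibility makes the decay faster than $1/t$ by a power of $t$. For the Kolmogorov value $\xi=4/3$, Theorems~\ref{t:1} and \ref{t:2} give the following exponents.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$d$ & $\beta$ & proved for\\ \hline
2 & $1+20\alpha/(3+7\alpha)$ & $0<\alpha\le0.046$ and $1/2\le\alpha<1$\\
2 & $3$ & $\alpha\ge1$\\ \hline
3 & $1+26\alpha/(6+7\alpha)$ & $0<\alpha\le0.1$ and $3.7\le\alpha<14$\\
3 & $9/2$ & $\alpha\ge14$\\ \hline
\end{tabular}
\end{center}

Theorem~\ref{t:3} establishes a regime that is absent from the list of perturbative fixed points. For weak compressibility and $\xi\to2$, the true exponent is at most about half of the all-order RG value.

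Three questions remain open. For $\theta>0$ outside the domains (I) and (II) we have only bounds, so the onset and the exact exponent of the intermittent regime are unknown. The logarithmic factor at $\theta=0$ is not determined. Finally, the proofs rely on the velocity being white in time, and they say nothing about the frozen and finite-correlation-time regimes of \cite{HHL}.

\end{document}
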